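\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Berry-Esseen bounds for isotonic regression]{An elementary proof of the Berry-Esseen bounds for isotonic regression}
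\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kato bounded the Kolmogorov distance between the isotonic least squares estimator and its Chernoff-type limit. Their proof combines the Koml\'os-Major-Tusn\'ady approximation, a multiscale anti-concentration argument and empirical process theory. We give a short proof that uses none of these. It rests on Skorokhod's embedding and on the law of the maximum of a Brownian motion with linear drift, and it treats fixed and random designs together. All smoothness levels, and both interior and boundary points, are covered. We also remove a restriction on how fast the point of estimation may approach the boundary, and we show that in one boundary case with random design the original rate needs an additional term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Isotonic regression is the standard example of an estimation problem with a slow rate of convergence and a non-Gaussian limit. One observes
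\[
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,
\]
where $f_0:[0,1]\to\R$ is nondecreasing and the errors $\xi_i$ are i.i.d., independent of the design $\{X_i\}$, with mean zero and variance $\sigma^2>0$. The least squares estimator (LSE) $\hat f_n$ minimizes $\sum_i(Y_i-f(X_i))^2$ over nondecreasing $f$. At an interior point with $f_0'(x_0)>0$, the variable $n^{1/3}(\hat f_n(x_0)-f_0(x_0))$ converges in law to a multiple of Chernoff's distribution \cite{Bru70}. Related limits arise at flat points and near the boundary; see \cite{GJ14,KL06}.

The speed of this convergence was studied by Han and Kato \cite{HK22}. For sub-exponential errors they showed that, up to logarithmic factors, the Kolmogorov distance to the limit is at most the corresponding distance for an optimally tuned local average. In the case above this is $n^{-1/3}$. Their argument localizes the estimator and the block over which it averages, applies the Koml\'os-Major-Tusn\'ady (KMT) coupling, and then uses an anti-concentration inequality which they prove by dyadic blocking, chaining and Gaussian concentration. Random designs require a second argument and Talagrand's inequality. We know of no other proof.

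The purpose of this paper is to prove their theorem by elementary means. The distribution function of the LSE is determined by the maxima of two independent random walks with drift. We approximate these maxima using three observations.
\begin{itemize}
\item \emph{A maximum does not change when time is reparametrized.} Skorokhod's embedding of a $k$-step walk has uniform accuracy only about $k^{-1/4}$, but this loss comes entirely from a clock error of relative size about $k^{-1/2}$. The maximum feels the clock only through the drift, which is Lipschitz. So the KMT coupling is not needed.
\item \emph{Anti-concentration follows from one use of the strong Markov property.}
\item \emph{The two walks are made of i.i.d.\ steps whatever the design is.} The design enters only through the drift. As $f_0$ is monotone, the drift is concave, which gives localization at once.
\end{itemize}

These ideas have a history. The reduction to two maxima is a form of Groeneboom's switching relation \cite{Gro85}. Its use for Berry-Esseen bounds, the logarithmic windows, and the indexing of a random design by counts are taken from \cite{HK22}. The use of the embedding for boundary crossing rates goes back to Skorokhod \cite{Sko65}; see also Sawyer \cite{Saw68,Saw72}. Proposition~\ref{prop:walk} below is a weak relative of the theorems of Nagaev \cite{Nag70} and Sakhanenko \cite{Sak74}, which have no logarithmic loss. A bound of the same form as Lemma~\ref{lem:anti} is due to Borovkov and Novikov \cite{BN05}; see \cite{MB15} for the first passage argument in higher dimensions. We prove both statements in full and use none of these results. Our contribution is to show that this classical route gives the whole theorem of \cite{HK22}. The only outside facts we need are the max-min formula for the LSE and the textbook results in the appendix.

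Section~\ref{sec:main} states the theorem and compares it with \cite{HK22}. Section~\ref{sec:anti} treats the maximum of one walk, and Section~\ref{sec:loc} identifies and localizes the two walks attached to the LSE. The proof is completed in Section~\ref{sec:proof}, and Section~\ref{sec:final} contains final remarks.

\subsection{Notation}

We write $\dK(V,V')=\sup_u|\Prob(V\le u)-\Prob(V'\le u)|$ and $a\vee b=\max\{a,b\}$. The process $\B$ is a standard two-sided Brownian motion, and $\Phi$ is the standard normal distribution function. The letter $K$ denotes constants that may depend on the model but not on $n$. We write $\tO(a_n)$ for a quantity bounded in absolute value by $Ka_n(\log n)^\zeta$, where $\zeta$ depends only on the indices $\alpha,\alpha^*,\beta$ introduced below. By convention $y^\infty=0$ for $0\le y<1$. Results of \cite{HK22} are numbered as in its arXiv version.

\section{Main results}\label{sec:main}

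\subsection{Assumptions}

We work in the setting of \cite{HK22}. Fix $x_0\in[0,1)$.

\begin{assumption}\label{as:A}
Either $f_0$ is constant, in which case $\alpha=\alpha^*=\infty$, or there are integers $1\le\alpha<\alpha^*$ (with $\alpha^*=\infty$ allowed) such that
\[
f_0(x)=f_0(x_0)+c(x-x_0)^\alpha+R(x),\qquad c=f_0^{(\alpha)}(x_0)/\alpha!>0 .
\]
Here $R\equiv0$ if $\alpha^*=\infty$. Otherwise $f_0$ is $\alpha^*$ times differentiable at $x_0$, and $R(x)=O(|x-x_0|^{\alpha^*})$ as $x\to x_0$.
\end{assumption}

Derivatives have their classical meaning and are one-sided at $0$. Taylor's theorem applied to $R'$ gives $R'(x)=O(|x-x_0|^{\alpha^*-1})$. If $x_0>0$, monotonicity forces a finite $\alpha$ to be odd.

The point of estimation is $x^*=x_0$ if $x_0>0$, and $x^*=n^{-\rho}$ with $\rho\in(0,1)$ if $x_0=0$. With $\rho_\alpha=1/(2\alpha+1)$, there are five regimes, listed in Table~\ref{tab}.

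\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|l||c|c|c|c|}
\hline
&&$r_n$&$q(h)$&$(a_-,a_+)$&$\delta_n$\\
\hline\hline
I&$x_0>0,\ \alpha<\infty$&$n^{-\rho_\alpha}$&$ch^\alpha$&$(\infty,\infty)$&$r_n^{\alpha^*-\alpha}\vee r_n^\beta$\\
II&$x_0=0,\ \rho<\rho_\alpha$&$n^{-(1-2\rho(\alpha-1))/3}$&$c\alpha h$&$(\infty,\infty)$&$\frac{r_n}{x^*}\vee(x^*)^{\alpha^*-\alpha}\vee(x^*)^\beta$\\
III&$x_0=0,\ \rho=\rho_\alpha$&$n^{-\rho}$&$c(1+h)^\alpha-c$&$(1,\infty)$&$r_n^{\alpha^*-\alpha}$\\
IV&$x_0=0,\ \rho>\rho_\alpha$&$n^{-\rho}$&$0$&$(1,\infty)$&$n^{-(\rho-\rho_\alpha)/2}$\\
V&$x_0>0,\ \alpha=\infty$&$1$&$0$&$(x_0,1-x_0)$&$0$\\
\hline
\end{tabular}
\medskip
\caption{Bandwidth, limiting signal, limiting domain and bias rate. In regime II, $r_n/x^*=n^{-(1-(2\alpha+1)\rho)/3}$.}\label{tab}
\end{table}

\begin{assumption}\label{as:B}
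For some $\Lambda_0>0$, one of the following holds.
\begin{itemize}
\item \emph{Fixed design.} On a fixed neighborhood $I_0$ of $x_0$ in $[0,1]$, the design is a grid of mesh $1/(\Lambda_0n)$. We then set $\pi\equiv\Lambda_0$ on $I_0$ and $\beta=\infty$.
\item \emph{Random design.} The $X_i$ are i.i.d.\ with a density $\pi$ on $I_0=[0,1]$, and $\pi(x)=\Lambda_0+O(|x-x_0|^\beta)$ near $x_0$ for some $1\le\beta\le\infty$.
\end{itemize}
In regimes III--V, either $X_i=i/n$ or the $X_i$ are i.i.d.\ uniform, and we take $I_0=[0,1]$, $\Lambda_0=1$, $\beta=\infty$.
\end{assumption}

Least squares determines $\hat f_n$ only at the design points. We allow $\hat f_n(x^*)$ to be any statistic lying between the fitted values at the two design points adjacent to $x^*$. This includes the max-min version used in \cite{HK22}.

\subsection{Berry-Esseen bounds}

Let $\omega_n=(nr_n)^{-1/2}$ and $Q(h)=\int_0^hq$, and define
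\begin{align*}
D_n&=\omega_n^{-1}\big(\hat f_n(x^*)-f_0(x^*)\big),\\
D&=\sup_{0<h_1\le a_-}\ \inf_{0\le h_2\le a_+}\frac{\sigma\Lambda_0^{-1/2}\big(\B(h_2)-\B(-h_1)\big)+Q(h_2)-Q(-h_1)}{h_1+h_2},
\end{align*}
where $h_1,h_2$ are finite. The variable $D$ is the Chernoff-type limit of \cite{HK22}.

\begin{theorem}[Berry-Esseen bounds for the isotonic LSE]\label{thm:main}
Suppose that Assumptions~\ref{as:A} and~\ref{as:B} hold and that $\E e^{\theta|\xi_1|}<\infty$ for some $\theta>0$. Let $\Bn=\omega_n\vee\delta_n$. Then for all $n\ge2$,
\[
\dK(D_n,D)\le K\,\Bn(\log n)^\zeta,
\]
where $K$ does not depend on $n$ and $\zeta$ depends only on $\alpha,\alpha^*,\beta$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}[Comparison with {\cite[Theorem 2.2]{HK22}}]\label{rem:compare}
In regimes I, III and V, our $\Bn$ is at most the rate stated there. In regime IV that theorem requires $\rho\ge2/3$. Then $\rho-\rho_\alpha\ge1-\rho$, so $\Bn=\omega_n$ and we recover it. The range $\rho_\alpha<\rho<2/3$ is additional.

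In regime II the two rates agree except for the term $(x^*)^\beta$, which vanishes for fixed designs and does not appear in \cite{HK22}. Whenever this term is of larger order than the others, the bound without it is false; see Remark~\ref{rem:beta}. Thus Theorem~\ref{thm:main} contains the statement of \cite{HK22} for every choice of parameters for which that statement holds.
\end{remark}

\subsection{Proof sketch}

Apart from ties, $D_n\le t$ means that $M_n^+>M_n^-$, where $M_n^\pm$ are the maxima of the cumulative sums of the recentered data to the right and to the left of $x^*$. Similarly, $D\le t$ compares two independent Brownian maxima $M^\pm$. By independence it is enough to bound $\dK(M_n^\pm,M^\pm)$ one side at a time. Each maximum is attained in a short window, where the drift of the walk is within $\tO(\Bn)$ of a polynomial, and Proposition~\ref{prop:walk} applies. The one exception is the right side in regime IV. There the window has to depend on $t$, but $M^+$ is simply an exponential variable.

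\section{Anti-concentration and embedding}\label{sec:anti}

\subsection{Anti-concentration}

\begin{lemma}\label{lem:anti}
Let $P:[0,1]\to\R$ be $b$-Lipschitz and $M=\max_{[0,1]}(\B+P)$. Then $\Prob(u\le M\le u+\epsilon)\le2(b+1)\epsilon$ for all $u\in\R$ and $\epsilon\ge0$.
\end{lemma}

\begin{proof}
The maximum over $[1/2,1]$ is the sum of $\B(1/2)$ and an independent variable. Hence it lies in $[u,u+\epsilon]$ with probability at most $\epsilon/\sqrt\pi$.

If this does not happen and $M\in[u,u+\epsilon]$, then $\tau=\inf\{h:\B(h)+P(h)\ge u\}$ is at most $1/2$, and $\B(\tau+h)-\B(\tau)-bh\le\epsilon$ for all $h\in[0,1/2]$. By the strong Markov property and \eqref{eq:BL}, this has probability at most
\[
\Phi\big(b/\sqrt2+\sqrt2\epsilon\big)-e^{-2b\epsilon}\,\Phi\big(b/\sqrt2-\sqrt2\epsilon\big)\le2\epsilon/\sqrt\pi+2b\epsilon .
\]
Finally, $3/\sqrt\pi<2$.
\end{proof}

\subsection{The maximum of a random walk with drift}

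Let $S_0=0,S_1,S_2,\dots$ be a random walk whose i.i.d.\ steps have mean zero, variance one and a finite absolute exponential moment.

\begin{proposition}\label{prop:walk}
Let $k\ge3$, $b\ge\log^4k$ and $\epsilon\ge b/\sqrt k$. Let $P:[0,1]\to\R$ be $b$-Lipschitz, and let the numbers $v,p_0,\dots,p_k$ satisfy $|v-1|\le\epsilon$ and $|p_j-P(j/k)|\le\epsilon$. Then
\[
\dK\Big(\max_{0\le j\le k}\big(vS_j/\sqrt k+p_j\big),\ \max_{[0,1]}(\B+P)\Big)\le Kb^2\epsilon,
\]
where $K$ depends only on the law of $S_1$.
\end{proposition}

\begin{proof}
We may assume $\epsilon\le1/2$. Extend $P$ as a constant to $[1,\infty)$, and write $V_j=vS_j/\sqrt k+p_j$. By Lemma~\ref{lem:sko} we can take $S_j=\B(\tau_j)$, where $\B$ oscillates by at most $L_j$ on $[\tau_{j-1},\tau_j]$. By Lemma~\ref{lem:sums} and the exponential tail of $L_j$, there is an event $E$ of probability at least $1-K/k$ on which
\[
|S_j|\le b\sqrt k,\qquad|\tau_j-j|\le b\sqrt k\le\epsilon k,\qquad L_j\le b\le\epsilon\sqrt k\qquad(1\le j\le k).
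\]

For $\lambda=1\pm\epsilon$, consider the Brownian motion $W(h)=\B(\lambda kh)/\sqrt{\lambda k}$ and the times $s_j=\tau_j/(\lambda k)$, with $s_{-1}=0$. On $E$ we have $|s_j-j/k|\le4\epsilon$, so $|h-j/k|\le5\epsilon$ for $h\in[s_{j-1},s_j]$. For such $h$,
\begin{align*}
|V_j-W(h)-P(h)|&\le|v-\lambda^{-1/2}|\frac{|S_j|}{\sqrt k}+|W(s_j)-W(h)|+|p_j-P(h)|\\
&\le2b\epsilon+2\epsilon+(\epsilon+5b\epsilon)\le10b\epsilon .
\end{align*}
If $\lambda=1+\epsilon$, then $s_k\le1$ on $E$, and therefore $\max_jV_j\le\max_{[0,1]}(W+P)+10b\epsilon$. If $\lambda=1-\epsilon$, then $s_k\ge1$ on $E$. The intervals $[s_{j-1},s_j]$ then cover $[0,1]$, and therefore $\max_jV_j\ge\max_{[0,1]}(W+P)-10b\epsilon$. With $M=\max_{[0,1]}(\B+P)$, we obtain for every $u$
\[
\Prob(M\le u-10b\epsilon)-K/k\le\Prob\big(\max_jV_j\le u\big)\le\Prob(M\le u+10b\epsilon)+K/k .
\]
Lemma~\ref{lem:anti} finishes the proof.
\end{proof}

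\section{Localization}\label{sec:loc}

\subsection{Preliminary estimates}

Multiplying the responses by a positive constant multiplies $D_n$ and $D$ by that constant, so we assume $\sigma^2=\Lambda_0$. We also assume that $n$ is large, and put
\[
N=\Lambda_0nr_n=\Lambda_0\omega_n^{-2},\qquad\ell=\log^4n .
\]
In every regime $\Bn$ is a negative power of $n$, and $\Bn\ge n^{-1/2}$.

Call the design \emph{regular} if its points in $I_0$ are distinct and, for every interval $J\subset I_0$ with endpoint $x^*$,
\begin{equation}\label{eq:regular}
\big|\#\{i:X_i\in J\}-\mu_J\big|\le\ell(1+\sqrt{\mu_J}),\qquad\text{where }\mu_J=n\int_J\pi .
\end{equation}
A fixed design is regular. A random design is regular with probability at least $1-1/n$. Indeed, by \eqref{eq:bern}, each $J$ satisfies \eqref{eq:regular} with $\ell/3$ in place of $\ell$ except with probability $2e^{-\ell/6}$. Apply this, on each side of $x^*$, to the largest $J$ and to one $J$ for each integer value of $\mu_J$. The other intervals follow by monotonicity.

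It therefore suffices to prove the theorem conditionally on a regular design, with uniform constants. \emph{From now on the design is deterministic and regular.} All $\tO$ terms are uniform in the design and in the level $t\in[-\ell,\ell]$ below.

List the $m^+$ design points in $(x^*,1]$ and the $m^-$ design points in $[0,x^*]$ in order of distance from $x^*$, as $X_1^\pm,X_2^\pm,\dots$. Let $Y_j^\pm$ and $\xi_j^\pm$ be their responses and errors. Set
\[
g(h)=\omega_n^{-1}\big(f_0(x^*+r_nh)-f_0(x^*)\big),\qquad U_j^\pm=|X_j^\pm-x^*|/r_n,\qquad\gamma_j^\pm=\pm g(\pm U_j^\pm).
\]
Since $f_0$ is nondecreasing, $0\le\gamma_1^\pm\le\gamma_2^\pm\le\cdots$. For $0\le j\le m^\pm$ define
\[
Z_j^\pm=\pm\frac1N\sum_{i\le j}\Big(t-\frac{Y_i^\pm-f_0(x^*)}{\omega_n}\Big)=\frac{S_j^\pm}{\sqrt N}+d_j^\pm,\qquad d_j^\pm=\frac1N\sum_{i\le j}(\pm t-\gamma_i^\pm).
\]
Here $S_j^\pm=\mp\sigma^{-1}\sum_{i\le j}\xi_i^\pm$ are two independent walks of the kind considered in Section~\ref{sec:anti}. The continuous counterparts, for $0\le h\le a_\pm$, are
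\[
Z^\pm(h)=-\B(\pm h)+d^\pm(h),\qquad d^\pm(h)=\pm th-Q(\pm h)=\int_0^h(\pm t-q_\pm),
\]
where $q_\pm(h)=\pm q(\pm h)$ is nonnegative and nondecreasing on this range. Let
\[
M_n^\pm=\max_jZ_j^\pm,\qquad M^\pm=\sup_hZ^\pm(h).
\]
If some design points coincide, $j$ is restricted to values that do not split a tie. This can happen only outside $I_0$, hence outside the windows used below, and it affects none of the arguments.

\begin{lemma}[Switching]\label{lem:switch}
If $t$ is an atom of neither $D_n$ nor $D$, then
\begin{gather*}
\Prob(M_n^+>M_n^-)\le\Prob(D_n\le t)\le\Prob(M_n^+\ge M_n^-),\\
\Prob(M^+>M^-)\le\Prob(D\le t)\le\Prob(M^+\ge M^-).
\end{gather*}
\end{lemma}

\begin{proof}
The average of $\omega_n^{-1}(Y-f_0(x^*))$ over the first $i$ points on the left and the first $j$ points on the right is $A_{ij}=t+N(Z_i^--Z_j^+)/(i+j)$. The max-min formula \cite[Section 1.4]{RWD88} for the fitted values at $X_1^-$ and $X_1^+$ gives
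\[
\max_{i\ge1}\min_{j\ge0}A_{ij}\le D_n\le\max_{i\ge0}\min_{j\ge1}A_{ij}.
\]
Recall that $Z_0^\pm=0$. If $M_n^+>M_n^-$, some $j\ge1$ has $Z_j^+>Z_i^-$ for all $i$, and so $D_n\le t$. Symmetrically, $M_n^+<M_n^-$ implies $D_n\ge t$. The same argument applies to $D$, because the ratio in its definition equals $t+(Z^-(h_1)-Z^+(h_2))/(h_1+h_2)$.
\end{proof}

Call a side $\pm$ \emph{finite} if $a_\pm<\infty$, and \emph{steep} if $a_\pm=\infty$ and $q\not\equiv0$. On a steep side, $q_\pm(h)\ge ch$ for $h\ge1$. Every side is finite or steep, except the right side in regime IV. We choose a window of length $T$ containing $k$ points as follows:
\[
(T,k)=(a_\pm,m^\pm)\ \text{ on a finite side},\qquad(T,k)=(\ell^2,\lfloor N\ell^2\rfloor)\ \text{ on a steep side}.
\]

\begin{lemma}[Bias]\label{lem:bias}
On a finite or steep side, $k\le m^\pm$, $k/N=T+\tO(\Bn)$, and
\[
\max_{0\le j\le k}\big|d_j^\pm-d^\pm(jT/k)\big|=\tO(\Bn).
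\]
\end{lemma}

\begin{proof}
Let $T'=T$ on a finite side and $T'=2T$ on a steep side. For $0\le h\le T'$, the point $x^*\pm r_nh$ lies in $I_0$; in regime II this uses $r_nT'=o(x^*)$. At these points $\pi=\Lambda_0+\tO(\Bn)$. Hence \eqref{eq:regular} gives
\[
N^{-1}\#\{j:U_j^\pm\le h\}=h+\tO(\Bn)\qquad(0\le h\le T').
\]
Taking $h=T'$ proves the first two claims and shows that $U_k^\pm\le T'$. Taking $h=U_j^\pm$ then gives $U_j^\pm=j/N+\tO(\Bn)$ for $j\le k$.

Next we check that $g(\pm h)=q(\pm h)+\tO(\Bn)$ for $0\le h\le T'$.
\begin{itemize}
\item In regimes I and III, $\omega_n=r_n^\alpha$. The term $c(x-x_0)^\alpha$ contributes exactly $q$ to $g$, and $R$ contributes $\tO(r_n^{\alpha^*-\alpha})$.
\item In regime II, $\omega_n=(x^*)^{\alpha-1}r_n$. Thus $g(0)=0$ and
\[
g'(\pm h)=c\alpha(1\pm hr_n/x^*)^{\alpha-1}+O\big((x^*)^{\alpha^*-\alpha}\big)=c\alpha+\tO(\Bn).
\]
\item In regime IV, $n^{-\rho_\alpha}=r_n\delta_n^{-2}$, and $f_0(n^{-\rho_\alpha})-f_0(0)\le Kn^{-(1-\rho_\alpha)/2}=K\omega_n\delta_n$. By monotonicity,
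\begin{equation}\label{eq:flat}
|g|\le K\delta_n\quad\text{on }[-1,\delta_n^{-2}-1].
\end{equation}
\item In regime V, $g=q=0$.
\end{itemize}
The polynomials $q_\pm$ and $d^\pm$ are $\tO(1)$-Lipschitz on $[0,2T]$. It follows that $\gamma_j^\pm=q_\pm(j/N)+\tO(\Bn)$ for $j\le k$. Summing and comparing the Riemann sum with its integral, we get $d_j^\pm=d^\pm(j/N)+\tO(\Bn)$. Finally, $j/N=jT/k+\tO(\Bn)$.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{lem:local}
Let $T>0$ be arbitrary.
\begin{enumerate}
\item If $d_j^\pm\le-\ell j/(N\sqrt T)$ for all $j>NT$, then $M_n^\pm=\max_{j\le NT}Z_j^\pm$ with probability at least $1-K/n$.
\item If $d(0)=0$ and $d(h)\le-\ell h/\sqrt T$ for all $h\ge T$, then $\sup_{[0,\infty)}(\B+d)=\sup_{[0,T]}(\B+d)$ with probability at least $1-1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both processes start from $0$, so it is enough to show that they are nonpositive beyond the window. By Lemma~\ref{lem:sums}, with probability at least $1-K/n$ we have $S_j^\pm\le\ell\sqrt j$ for all $j\le m^\pm$. For $j>NT$ this gives $S_j^\pm/\sqrt N\le\ell j/(N\sqrt T)$, proving (1). For (2), if $\B(h)+d(h)>0$ for some $h\ge T$, then $\B(h)-\ell h/(2\sqrt T)>\ell\sqrt T/2$. By \eqref{eq:exp}, this has probability at most $e^{-\ell^2/2}$.
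\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{One side at a time}

We claim that on every finite or steep side,
\begin{equation}\label{eq:side}
\dK(M_n^\pm,M^\pm)=\tO(\Bn).
\end{equation}
Apply Proposition~\ref{prop:walk} with
\[
v=\sqrt{k/(NT)},\qquad p_j=d_j^\pm/\sqrt T,\qquad P(h)=d^\pm(Th)/\sqrt T ,
\]
so that $vS_j^\pm/\sqrt k+p_j=Z_j^\pm/\sqrt T$. By Lemma~\ref{lem:bias}, and since $N/K\le k\le n$, its hypotheses hold with $b=\tO(1)$ and $\epsilon=\tO(\Bn)$. Brownian scaling then gives
\[
\dK\Big(\max_{j\le k}Z_j^\pm,\ \max_{[0,T]}Z^\pm\Big)=\tO(\Bn).
\]
On a finite side this is \eqref{eq:side}.

On a steep side, $T=\ell^2$ and $d^\pm(T)/T\le\ell-c(T^2-1)/(2T)\le-2$. By Lemma~\ref{lem:bias}, $Nd_k^\pm/k\le-1$. The ratios $d^\pm(h)/h$ and $Nd_j^\pm/j$ are nonincreasing, because $q_\pm$ and $\gamma_j^\pm$ are nondecreasing. Hence they are at most $-1=-\ell/\sqrt T$ beyond the window, and Lemma~\ref{lem:local} yields \eqref{eq:side}.

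We record three further facts.
\begin{itemize}
\item[(a)] Let $V,V'$ be independent of $V''$. By conditioning on $V''$, replacing $V$ with $V'$ changes each of $\Prob(V>V'')$ and $\Prob(V\ge V'')$ by at most $\dK(V,V')$. The same holds with the inequalities reversed.
\item[(b)] Suppose that $|\Prob(D_n\le t)-\Prob(D\le t)|\le\epsilon$ for all but countably many $t\in(t_1,t_2)$. By right continuity and monotonicity, $\dK(D_n,D)\le\epsilon+\Prob(D\notin(t_1,t_2))$.
\item[(c)] $\Prob(|D|\ge\ell)\le1/n$. Indeed, by \eqref{eq:exp}, with probability at least $1-1/n$ we have $|\B(h)|\le(1+|h|)\log n$ for all $h$. Let $h_0=\min\{1,a_-,a_+\}$. Choosing $h_2=h_0$, respectively $h_1=h_0$, in the definition of $D$ gives $q(-h_0)-K\log n\le D\le q(h_0)+K\log n$.
\end{itemize}

\subsection{Regimes I, II, III and V}

Let $t\in(-\ell,\ell)$ be an atom of neither $D_n$ nor $D$. Outside an event of probability $1/n$, the variable $M^-$ equals $\max_{[0,T]}Z^-$. The latter is independent of $M^+$ and has no atoms, by Lemma~\ref{lem:anti}. Thus $\Prob(M^+=M^-)\le1/n$. By Lemma~\ref{lem:switch}, \eqref{eq:side} and two applications of (a),
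\[
\Prob(D_n\le t)=\Prob(M^+>M^-)+\tO(\Bn)=\Prob(D\le t)+\tO(\Bn).
\]
The theorem now follows from (b) and (c).

\subsection{Regime IV}

Put $\kappa=2\ell\delta_n$, and let $t\in(-\ell,-\kappa)$ be an atom of neither $D_n$ nor $D$. By \eqref{eq:exp}, $M^+$ is exponential with rate $2|t|$. Also $M^-=\max_{0\le h\le1}(-\B(-h)+|t|h)$. Lemma~\ref{lem:switch} therefore gives
\begin{equation}\label{eq:laplace}
\Prob(D\le t)=\E e^{2tM^-},\qquad\text{where }M^-\ge0\text{ and }\E M^-\le1+\ell .
\end{equation}
Letting $t\uparrow-\kappa$, we find $\Prob(D\ge-\kappa)\le2\kappa(1+\ell)=\tO(\Bn)$. By (b) and (c), it remains to compare the two distribution functions at the points $t$ under consideration.

On the right side take $T=\ell^2/t^2\in[1,\delta_n^{-2}/4]$ and $k=\lfloor NT\rfloor$. By \eqref{eq:regular}, at least $k$ indices $j$ have $U_j^+\le\delta_n^{-2}-1$. So \eqref{eq:flat} gives $\gamma_j^+\le\kappa$ for $j\le k$. Since $\gamma_j^+\ge0$, we also have $d_j^+\le tj/N=-\ell j/(N\sqrt T)$ for every $j$. By Lemma~\ref{lem:local}(1), with probability at least $1-K/n$,
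\[
V(t-\kappa)\le M_n^+\le V(t),\qquad\text{where }V(s)=\max_{0\le j\le k}\big(S_j^+/\sqrt N+sj/N\big).
\]

For $s\in\{t-\kappa,t\}\subset[2t,t]$, apply Proposition~\ref{prop:walk} to $V(s)/\sqrt T$ with
\[
v=\sqrt{k/(NT)},\quad p_j=sj/(N\sqrt T),\quad P(h)=s\sqrt T\,h,\quad b=2\ell,\quad\epsilon=2\ell/\sqrt k .
\]
Together with Lemma~\ref{lem:local}(2), it shows that $V(s)$ is within Kolmogorov distance $\tO(\omega_n)$ of $\sup_{h\ge0}(\B(h)+sh)$, which is exponential with rate $2|s|$. The left side is finite, so \eqref{eq:side} applies to it. By Lemma~\ref{lem:switch} and (a),
\[
\E e^{2(t-\kappa)M^-}-\tO(\Bn)\le\Prob(D_n\le t)\le\E e^{2tM^-}+\tO(\Bn).
\]
The two expectations differ by at most $2\kappa\,\E M^-=\tO(\Bn)$, and by \eqref{eq:laplace} the second one equals $\Prob(D\le t)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks and open questions}\label{sec:final}

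We first justify the claim made in Remark~\ref{rem:compare}.

\begin{remark}[The term $(x^*)^\beta$ is necessary]\label{rem:beta}
Consider regime II with $\beta<\infty$ and a smooth positive density satisfying $|\pi(x)-\pi(0)|\asymp x^\beta$ near $0$. Let $\Bn'$ be $\Bn$ without the term $(x^*)^\beta$; this is the rate stated in \cite{HK22}.

Run the proof with $\Lambda_n=\pi(x^*)$ in place of $\Lambda_0$. The constants stay bounded, as $\Lambda_n\to\Lambda_0$. The term $(x^*)^\beta$ was used only for the estimate $\pi=\Lambda_0+\tO(\Bn)$ in Lemma~\ref{lem:bias}, which now becomes $\pi=\Lambda_n+\tO(r_n)$. Since $Q$ is quadratic, Brownian scaling shows that the new limit variable has the law of $\lambda_nD$, where $\lambda_n=(\Lambda_0/\Lambda_n)^{1/3}$. Hence
\[
\dK(D_n,\lambda_nD)=\tO(\Bn').
\]
Now $D$ is a multiple of a Chernoff variable and has no atom at $0$. So there is $A>0$ such that $\dK(\lambda D,D)\ge1/4$ whenever $|\log\lambda|\ge A$. The triangle inequality gives $\dK(\lambda_n^iD,D)\le i\,\dK(\lambda_nD,D)$, and we take $i=\lceil A/|\log\lambda_n|\rceil$. As $|\log\lambda_n|\asymp(x^*)^\beta$, we conclude that
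\[
\dK(D_n,D)\ge(x^*)^\beta/K-\tO(\Bn').
\]
For example, let $f_0(x)=x$, $\pi(x)=x+1/2$ and $\rho<1/6$. The distance is then at least of order $n^{-\rho}$, whereas $\Bn'=n^{-(1/3-\rho)}$. The argument also shows that for Lipschitz $\pi$ the rate $\Bn'$ is valid once $\pi(0)$ is replaced by $\pi(x^*)$ in the limit law.
\end{remark}

As in \cite{HK22}, the exponent $\zeta$ is left unspecified, and we have made no attempt to keep it small. The sharp boundary crossing estimates of \cite{Nag70,Sak74} suggest the following problem.

\begin{question}
In regime I, does Theorem~\ref{thm:main} hold with $\zeta=0$, assuming only $\E|\xi_1|^3<\infty$?
\end{question}

\appendix

\section{Technical tools}

The law of the maximum of a Brownian motion with linear drift is classical \cite[Part II, Section 2, formula 1.1.4]{BS02}: for $b,y\ge0$ and $T>0$,
\begin{equation}\label{eq:BL}
\Prob\Big(\max_{0\le h\le T}(\B(h)-bh)\le y\Big)=\Phi\Big(\frac{bT+y}{\sqrt T}\Big)-e^{-2by}\,\Phi\Big(\frac{bT-y}{\sqrt T}\Big).
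\end{equation}
Letting $T\to\infty$ gives, for $b>0$,
\begin{equation}\label{eq:exp}
\Prob\Big(\sup_{h\ge0}(\B(h)-bh)>y\Big)=e^{-2by}.
\end{equation}
Bernstein's inequality for a binomial variable $C$ with mean $\mu$ implies
\begin{equation}\label{eq:bern}
\Prob(|C-\mu|\ge y)\le2\exp\big(-y^2/(2\mu+y)\big),\qquad y>0 .
\end{equation}

\begin{lemma}\label{lem:sums}
Let $\eta_i$ be i.i.d.\ and centered, with $\|\eta_1\|_p\le K_0p^3$ for all $p\ge2$. (This holds for sub-exponential variables.) Then for $k\ge3$, with probability at least $1-K/k$, we have $|\eta_1+\dots+\eta_j|\le\sqrt j\log^4k$ for all $j\le k$. The constant $K$ depends only on $K_0$.
\end{lemma}

\begin{proof}
Symmetrization and Khintchine's inequality give the Marcinkiewicz-Zygmund bound $\|\eta_1+\dots+\eta_j\|_p\le2\sqrt{pj}\,\|\eta_1\|_p$. Take $p=\log k$. By Markov's inequality, each $j$ fails with probability at most $(2K_0/\sqrt p)^p$, which is at most $k^{-2}$ for large $k$.
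\end{proof}

\begin{lemma}[Skorokhod embedding]\label{lem:sko}
Let $(S_j)$ be as in Section~\ref{sec:anti}. There are random times $0=\tau_0\le\tau_1\le\cdots$ with i.i.d.\ increments, and i.i.d.\ variables $L_j\ge0$, with the following properties:
\begin{enumerate}
\item $(\B(\tau_j))_j$ has the law of $(S_j)_j$, and $\E\tau_1=1$;
\item $\B$ oscillates by at most $L_j$ on $[\tau_{j-1},\tau_j]$;
\item $\E e^{\theta L_1}<\infty$ for some $\theta>0$, and $\|\tau_1\|_p\le Kp^3$ for all $p\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard construction \cite[Section 8.1]{Dur19}. Let $\nu$ be the law of $S_1$. Let $(A_j,A_j')$ be i.i.d., independent of $\B$, with law
\[
\nu(\{0\})\,\delta_{(0,0)}+\frac{2}{\E|S_1|}\,(a'-a)\,\mathbf 1_{\{a<0<a'\}}\,\nu(da)\,\nu(da').
\]
Let $\tau_j$ be the first time $s\ge\tau_{j-1}$ at which $\B(s)-\B(\tau_{j-1})\in\{A_j,A_j'\}$. Skorokhod's theorem states that the increments of $(\tau_j)$ are i.i.d.\ and that (1) holds.

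Property (2) holds with $L_j=A_j'-A_j$. The displayed law shows that $L_1$ has an exponential moment, because $|S_1|$ has one. If $\tau_1>iL_1^2$, then $\B$ moves by at most $L_1$ over each of $i$ consecutive intervals of length $L_1^2$. Hence $\Prob(\tau_1>iL_1^2\mid A_1,A_1')\le(2\Phi(1)-1)^i$, and so $\|\tau_1\|_p\le Kp\,\|L_1^2\|_p\le Kp^3$.
\end{proof}

\end{document}
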